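\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\aaf}{\mathfrak a}
\newcommand{\bbf}{\mathfrak b}
\newcommand{\hhf}{\mathfrak h}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Gc}{\mathcal{G}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sh}{sh}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Def}[Thm]{Definition}

\begin{document}

\title[The Golod Property and Rationality]
{The Golod Property and the Rationality of Poincar\'e-Betti Series of Modules
over Monomial Rings}
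\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k[\Delta]$ be a Stanley-Reisner ring over an arbitrary field, and let
$R=k[\Delta]/(x_1^{a_1},\ldots,x_n^{a_n})$ with all $a_v\ge 2$. We prove that every
finitely generated $R$-module has a rational Poincar\'e-Betti series if and only if
$k[\Delta]$ is Golod. In the Golod case the series have a common denominator. In every
other case the Hilbert series of each finitely presented graded algebra generated in
degree one can be recovered from the Poincar\'e-Betti series of an $R$-module. As an
application we classify the absolutely Koszul artinian monomial algebras: they
correspond to the chordal graphs.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about minimal free resolutions of arbitrary finitely generated modules
over monomial rings. Let $k$ be a field, $S=k[x_1,\ldots,x_n]$, and $\Delta$ a
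simplicial complex whose vertices are $1,\ldots,n$. For integers $a_1,\ldots,a_n\ge2$
we set
\[A:=k[\Delta],\qquad C:=S/(x_1^{a_1},\ldots,x_n^{a_n}),\qquad
R:=A/(x_1^{a_1},\ldots,x_n^{a_n}).\]
The Poincar\'e-Betti series of a finitely generated $R$-module $M$ is
\[P^R_M(t):=\sum_{i\ge0}\dim_k\Tor_i^R(M,k)\,t^i.\]

Over a general local ring even the series of $k$ can be transcendental \cite{An}.
Over a monomial ring it is rational by a theorem of Backelin \cite{Ba}. Its denominator
was studied by Charalambous and Reeves \cite{CR} and by J\"ollenbeck \cite{Jo}, who
related it to the Golod property, and it was determined by Berglund \cite{Be}.
Lescot \cite{Les} extended rationality to all multigraded modules. Without the
multigrading the situation is different. Roos \cite{Ro} showed that the series of the
modules over $k[x_1,x_2]/(x_1,x_2)^2\otimes k[x_3,x_4]/(x_3,x_4)^2$ have no common
denominator. This is the ring $R$ for the $4$-gon and $a_v=2$.

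We settle the rationality problem for all $\Delta$, all exponents and all fields.

\begin{Thm}\label{main}
\begin{enumerate}
\item If $A$ is Golod, then $C\to R$ is a Golod homomorphism, and there is a
polynomial $d(t)\ne0$ with $d(t)P^R_M(t)\in\Z[t]$ for all finitely generated
$R$-modules $M$.
\item Suppose that $A$ is not Golod. Let $\Gamma$ be any finitely presented graded
associative $k$-algebra generated in degree one. Then there are a finitely generated
$R$-module $M$, an integer $\delta\ge1$, and $r_0,r_1\in\Q(t)$ with $r_1\neq0$ such that
\[P^R_M(t)=r_0(t)+r_1(t)\,\Hilb_\Gamma(t^\delta).\]
\end{enumerate}
\end{Thm}

\begin{Cor}\label{equiv}
The following are equivalent:
\begin{enumerate}
\item $k[\Delta]$ is Golod;
\item the series $P^R_M$ are rational and have a common denominator;
\item every $P^R_M$ is rational;
\item every $P^R_M$ is algebraic over $\Q(t)$.
\end{enumerate}
\end{Cor}

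The main work is part (2) of the theorem. In Roos's example the Yoneda algebra is a
tensor product of two free algebras. A finitely presented algebra is a finitely
presented bimodule over a free algebra, which is the linear analogue of Mihailova's
construction in group theory \cite{Mi}. Our proof starts from this idea. For a general
non-Golod complex, however, no commuting pair of free algebras is at hand. There need
not even be a nonzero product on the Koszul homology, since Katth\"an \cite{K1}
disproved the criterion for Golodness proposed in \cite{Jo}.

Section \ref{prelim} recalls the facts we use about homotopy Lie algebras, and
Section \ref{golod} proves part (1).

In Section \ref{relation} we show that the homotopy Lie algebra of a non-Golod
Stanley-Reisner ring has a subalgebra defined by a single relation
$\sum_j[p_j,q_j]=0$, where $p_j$ and $q_j$ have complementary squarefree multidegrees.

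In Section \ref{copies} we use the relations $x_v^{a_v}=0$ to replicate this subalgebra
independently in each variable. This gives a subalgebra $G$ of $\Ext_R(k,k)$ with many
more relations than generators.

In Section \ref{module} we construct a finitely presented $G$-module from $\Gamma$ and
finish the proof. Section \ref{appl} contains applications.

Recently, Briggs, Chau and De Stefani \cite{BCD} found new classes of squarefree Golod
ideals, to which part (1) applies. Stanton and Vylegzhanin \cite{SV} study the loop
homology of polyhedral products by means of the denominators of Backelin and Berglund.
The calculation in Section \ref{golod} is of the same kind and follows Backelin's
induction.

\section{Homotopy Lie Algebras and Golod Homomorphisms}\label{prelim}

By a monomial ring we mean a quotient $T$ of a polynomial ring by monomials of degree
at least two. The Yoneda algebra $E(T):=\Ext_T(k,k)$ has a homological degree, written
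$|e|$, and a multidegree in $\N^n$. The $v$-th entry of the multidegree is the
\emph{$v$-degree}. We identify a squarefree multidegree with its support.

The algebra $E(T)$ is, naturally in $T$, the cohomology of the cobar construction
$\Ec(T)$; see \cite[Ch.~1]{PP}. This is the free associative algebra on letters $y_m$ of
homological degree one, where $m$ runs over the monomials $\ne1$ that are nonzero in
$T$. Its differential is
\[dy_m=-\sum_{m'm''=m}y_{m'}y_{m''}.\]
We need the following known results.

\begin{itemize}
\item[(F1)] $E(T)$ is the enveloping algebra of a graded Lie algebra $\pi(T)$, which is
multigraded and contravariant in $T$. We have $\pi(T\otimes T')=\pi(T)\times\pi(T')$, and
$\pi^1(T)$ is dual to the span of the variables. By the Poincar\'e-Birkhoff-Witt theorem,
$E(T)$ is a free module over the enveloping algebra $U\hhf$ of any graded Lie subalgebra
$\hhf$. See \cite[\S10]{Av2}.

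\item[(F2)] For a surjection $T\to T'$ of monomial rings in the same variables,
$P^{T'}_k$ is coefficientwise at most $P^T_k/(1+t-tP^T_{T'})$, also for the multigraded
series. The surjection is called \emph{Golod} if equality holds. This is the case if and
only if $\pi(T')\to\pi(T)$ is surjective and its kernel is a free Lie algebra \cite{Av1}.
The ring $A$ is Golod if $S\to A$ is Golod, that is, if $\pi^{\ge2}(A)$ is free.

\item[(F3)] If $\bbf$ is a proper monomial ideal of $T[x]$, then $T[x]\to T[x]/x\bbf$ is
Golod. This theorem of Levin \cite{Le1} is the basis of \cite{Ba}.

\item[(F4)] If a complete intersection maps onto $R$ by a Golod homomorphism, then the
series $P^R_M$ are rational with a common denominator. This is also due to Levin; see
\cite[Prop.~5.18]{AKM}.
\end{itemize}

From now on $E:=E(R)$. The following standard argument turns $E$-modules into
$R$-modules. Here only the homological grading is used.

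\begin{Lem}\label{realize}
Let $Q$ be a finitely presented graded $E$-module. There is a finitely generated
$R$-module $M$ with $P^R_M=r+t^c(1+t)\Hilb_Q$ for some $r\in\Q(t)$ and $c\in\Z$.
\end{Lem}
\begin{proof}
Using the antipode, we may assume that $Q$ is a left module. Write it as the cokernel of
a map $\varphi:F_1\to F_0$ of finitely generated graded free modules. There are finite
direct sums $N_0,N_1$ of shifts of $k$ with $\Ext_R(N_i,k)=F_i$, and $\varphi$ is induced
by a morphism $N_0\to N_1$ in the derived category. Complete it to a triangle
$N\to N_0\to N_1\to$. The long exact sequence shows that $\Ext_R(N,k)$ has Hilbert series
\[\Hilb_Q+t^{-1}\Hilb_{\ker\varphi}
=(1+t^{-1})\Hilb_Q+t^{-1}(\Hilb_{F_1}-\Hilb_{F_0}).\]
The last term is rational by \cite{Ba}. Since $N$ has bounded homology, a tail of its
minimal free resolution is a shifted minimal free resolution of a module $M$.
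\end{proof}

For a fixed vertex $v$ we use the following notation. Put $x:=x_v$, $a:=a_v$,
$R':=R/(x)$ and $C':=C/(x)$. Let $\aaf\subset R'$ be generated by the squarefree monomials
$x_\sigma$ with $v\notin\sigma$ and $\sigma\cup\{v\}\notin\Delta$. This is a proper ideal.
With $B:=R'/\aaf$ we have
\begin{equation}\label{split}
R=R'[x]/x(\aaf,x^{a-1})=R'\oplus\bigoplus_{0<j<a}Bx^j.
\end{equation}

\section{The Golod Case}\label{golod}

\begin{Prop}\label{golodmap}
The homomorphism $C\to R$ is Golod if and only if $A$ is Golod.
\end{Prop}
\begin{proof}
In this proof all series are multigraded, and we allow $a_v=\infty$, with
$x_v^\infty=0$. It suffices to show that the vanishing of
\[\Theta:=\frac1{P^R_k}-\frac{1+t-tP^C_R}{P^C_k}\]
does not depend on $a=a_v$ when the other exponents are fixed. Put
$\kappa:=(xt+x^at^2)/(1+xt)$. By \eqref{split},
\[P^{R'[x]}_R=1+x\big((1+x^{a-1}t)P^{R'}_B-1\big).\]
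Hence (F3) gives
\[1/P^R_k=(1-\kappa P^{R'}_B)/P^{R'}_k,\qquad\text{and likewise}\qquad
1/P^C_k=(1-\kappa)/P^{C'}_k.\]
Let $H:=k[x]/(x^a)$, and consider the exact sequence of $C$-modules
\[0\to\aaf\otimes xH\to R'\otimes H\to R\to0.\]
The modules $\Tor^C(-,k)$ of the first term lie in positive $v$-degrees, and those of the
second term lie in $v$-degree zero. Therefore
\[P^C_R=P^{C'}_{R'}+\frac{\kappa}{1-\kappa}P^{C'}_\aaf.\]
It follows that $\Theta=\Theta_0+\kappa\Theta_1$, where $\Theta_0$ and $\Theta_1$ involve
neither $x$ nor $a$. Since $\kappa$ is a nonzero multiple of $x$, we have $\Theta=0$ if
and only if $\Theta_0=\Theta_1=0$.
\end{proof}

Together with (F4), this proves Theorem \ref{main}(1).

\section{A Quadratic Relation in the Homotopy Lie Algebra}\label{relation}

Until Section \ref{conclusion} we assume that $k$ is algebraically closed and that $A$ is
not Golod. Put $L:=\pi^{\ge2}(A)$. In this section ``homogeneous'' refers to both
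gradings, and $T(V)$ is the tensor algebra. The squarefree part of $L$ is
finite-dimensional, and its multidegrees have at least two elements.

\begin{Lem}\label{sqfree}
The Lie algebra $L$ is generated in squarefree multidegrees. If $V\subset L$ is a
homogeneous subspace lying in squarefree multidegrees, then the kernel $I$ of
$T(V)\to UL$ is generated by Lie elements of squarefree multidegrees.
\end{Lem}
\begin{proof}
Fix $v$, and let subscripts denote $v$-degrees. As in \eqref{split} we write
$A=A'[x]/x\aaf$. By (F2) and (F3), the kernel $L_{>0}$ of $\pi(A)\to\pi(A'[x])$ is free,
and its enveloping algebra has Hilbert series $1/(1-xt^2P^{A'}_\aaf)$. So $L_{>0}$ is
free on $L_1$, and $UL=T(L_1)\otimes UL_0$. In particular the minimal generators of $L$
have $v$-degree at most one.

Let $\hhf$ be the Lie subalgebra generated by $V$, and let $U'$ be the quotient of $T(V)$
by the ideal generated by $I_0+I_1$. The surjection $U'\to U\hhf$ is bijective in
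$v$-degrees $0$ and $1$. Thus $U'_1=\hhf_1\cdot U\hhf_0$, and for $j\ge1$ we get
$U'_j=(U_1')^j=\hhf_1^j\cdot U\hhf_0$. Since $\hhf_1^{\otimes j}\otimes U\hhf_0$ embeds in
$UL$, we have $U'=U\hhf$. So the minimal generators of $I$ have $v$-degree at most one.

Both conclusions hold for every $v$. Finally, $I$ is generated by the kernel of the map
from the free Lie algebra on $V$ onto $\hhf$.
\end{proof}

The next proof combines Lazard elimination with the usual proof of the formal Darboux
theorem.

\begin{Prop}\label{onerel}
There are a set $\Omega\subset\{1,\ldots,n\}$, an integer $r\ge1$, and homogeneous
elements $p_1,\ldots,p_r,q_1,\ldots,q_r\in\pi(R)$ with the following properties.
\begin{enumerate}
\item Their multidegrees are squarefree and have at least two elements, and $\Omega$ is
the disjoint union of $\supp p_j$ and $\supp q_j$ for each $j$.
\item The subalgebra $G_0\subset E$ that they generate is defined by the single
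homogeneous relation
\[\rho=\sum_{j=1}^r(p_jq_j-\varepsilon_jq_jp_j),\qquad
\varepsilon_j:=(-1)^{|p_j||q_j|}.\]
\item $E$ is a free left $G_0$-module.
\end{enumerate}
\end{Prop}
\begin{proof}
We first work in $L$. It is not free, so by Lemma \ref{sqfree} its minimal generators
satisfy a relation of squarefree multidegree. Let $\Omega$ be a minimal such multidegree.
Call a homogeneous subspace $V\subset\bigoplus_{J\subsetneq\Omega}L_J$ \emph{admissible}
if $T(V)\to UL$ is injective in all multidegrees $J\subsetneq\Omega$, but not in
multidegree $\Omega$. The minimal generators of $L$ of multidegrees $J\subsetneq\Omega$
span such a space. Choose an admissible $V$ for which
$\sum_{J\subsetneq\Omega}\dim T(V)_J$ is minimal.

By Lemma \ref{sqfree}, the kernel $I$ is generated by $I_\Omega$, and $I_\Omega$ consists
of Lie elements. These have no linear terms. For $\rho\in I_\Omega$ let
$\rho_2\in V\otimes V$ be its quadratic part.

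\medskip\noindent\emph{Claim 1: If $\rho\neq0$ is homogeneous, then $\rho_2$ is a
nondegenerate tensor.}

Otherwise, since $\rho_2$ is graded antisymmetric, there is a homogeneous decomposition
$V=V'\oplus kg$ with $\rho_2\in V'\otimes V'$. Let $V''\subset T(V)$ be spanned by $V'$ and
by those brackets $[g,w]$, with $w$ in a homogeneous basis of $V'$, whose multidegree is a
proper subset of $\Omega$. The words $w$ and $gw$ form a prefix code. Hence $V''$
generates a free subalgebra $T(V'')\subset T(V)$, which does not contain $g$.

A Lie monomial of multidegree $\Omega$ contains $g$ at most once. If its length is at
least three, it lies in $T(V'')$, because $[g,-]$ is a derivation. Also
$\rho_2\in T(V'')$. So $\rho\in T(V'')$. Thus $V''$, which embeds in $L$, is admissible.
This contradicts the choice of $V$.

\medskip\noindent\emph{Claim 2: $\dim I_\Omega=1$.}

By Claim 1, $|\rho|$ is twice the average homological degree of a homogeneous basis of
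$V$. So all of $I_\Omega$ lies in one homological degree, and $\det\rho_2\ne0$ for every
nonzero $\rho\in I_\Omega$. Over an algebraically closed field this forces
$\dim I_\Omega=1$.

\medskip
Let $\rho$ span $I_\Omega$. Fix $v\in\Omega$, and let $p_1,\ldots,p_r$ be a homogeneous
basis of the part of $V$ of $v$-degree one. Then $\rho_2=\sum_j[p_j,q_j]$, where the $q_j$
form a homogeneous basis of the part of $v$-degree zero.

Suppose that $\rho-\rho_2$ is nonzero and that its shortest terms have length $s\ge3$.
Their sum can be written as $\sum_j([p_j,f_j]+[f_j',q_j])$, where $f_j,f_j'$ are Lie
elements of length $s-1$ with the same degrees as $q_j,p_j$. Replace $p_j$ by $p_j+f'_j$
and $q_j$ by $q_j+f_j$. These are again free generators of $T(V)$, and in terms of them
$\rho-\sum_j[p_j,q_j]$ has only terms of length greater than $s$. Lengths are bounded by
$\#\Omega$, so after finitely many steps $\rho=\sum_j[p_j,q_j]$.

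The cobar constructions of $A$ and $R$ agree in squarefree multidegrees. Hence
$E\to E(A)$ is bijective in these multidegrees, and by (F1) so is $\pi(R)\to\pi(A)$. The
lifts of the $p_j,q_j$ to $\pi(R)$ therefore satisfy $\rho=0$. They satisfy no further
relation, because the composition $T(V)/(\rho)\to E\to E(A)$ is injective. Property (3)
follows from (F1).
\end{proof}

We write $\Gc:=\{p_1,\ldots,p_r,q_1,\ldots,q_r\}$. We call $p_j$ and $q_j$
\emph{partners}, and denote the partner of $g$ by $\bar g$.

\section{Replicating the Relation}\label{copies}

\subsection{Operators on the Cobar Construction}
Fix $v$ and use the notation of \eqref{split}. Let $\Ec_0,\Ec_1$ be the parts of
$\Ec:=\Ec(R)$ of $v$-degree $0$ and $1$, and let $E_0,E_1$ be their cohomology.

For $0<j<a$ define $\partial_j:\Ec\to\Ec$ as follows. It is zero on $\Ec_0$. Every other
word is uniquely of the form $wy_mw'$ with $w\in\Ec_0$ and $x\mid m$, and we put
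\[\partial_j(wy_mw'):=\begin{cases}(-1)^{|w|}ww'&\text{if }m=x^j,\\0&\text{otherwise.}
\end{cases}\]
If $m=x^jm_0$ with $m_0\ne1$ and $x\nmid m_0$, then the terms $y_{x^j}y_{m_0}$ and
$y_{m_0}y_{x^j}$ of $dy_m$ cancel under $\partial_j$. It follows that
\begin{equation}\label{anti}
(\partial_jd+d\partial_j)(wy_mw')=\begin{cases}-wy_{m/x^j}w'&\text{if }x^{j+1}\mid m,\\
0&\text{otherwise.}\end{cases}
\end{equation}
So $\partial_{a-1}$ anticommutes with $d$ on $\Ec$, and $\partial_1$ does so on $\Ec_1$.
Moreover $\partial_{a-1}$ kills the right side of \eqref{anti} for $j=1$, because $x^a=0$.
Therefore
\[D:=\partial_{a-1}\partial_1\]
is a chain map. It is left $\Ec_0$-linear. We call $e\in E_1$ \emph{$v$-reduced} if
$\partial_1e=0$ in $E_0$.

In $B\otimes\Ec$ consider the elements
\[\omega:=\sum_{m\ne1}m\otimes y_m,\qquad
\theta_j:=\sum_mm\otimes y_{mx^j}\quad(0<j<a),\qquad
\xi:=\sum_{0<j<a}\theta_j\theta_{a-j},\]
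where $m$ runs over the nonzero monomials of $B$. The derivation $\nabla:=d+[\omega,-]$
satisfies $\nabla\theta_j=-\sum_{0<i<j}\theta_i\theta_{j-i}$. Hence $\nabla\theta_1=0$ and
$\nabla\xi=0$, and so $\nabla(\xi^l\theta_1)=0$ for all $l\ge0$.

The $\Ec_0$-bimodule $\Ec_1$ is free on the letters $y_{mx}$. Define a bimodule map
$\Phi^l_v$ on $\Ec_0\oplus\Ec_1$ to be the identity on $\Ec_0$ and to satisfy
\[(1\otimes\Phi_v^l)(\theta_1)=\xi^l\theta_1.\]
Both $\theta_1$ and $\xi^l\theta_1$ are odd and killed by $\nabla$, so $\Phi^l_v$ is a
chain map. On $\Ec_1$ it raises the homological degree by $2l$. It preserves the
$u$-degree for every $u\ne v$.

\begin{Lem}\label{operators}
The induced maps in cohomology have the following properties.
\begin{enumerate}
\item $D(\Phi^l_v(e)f)=\Phi_v^{l-1}(e)f$ for $e\in E_1$, $f\in E$ and $l\ge1$.
\item $D(ef)=0$ if $e$ is $v$-reduced and $f\in E$.
\item Every $g\in\Gc$ with $v\in\supp g$ is $v$-reduced.
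\item Let $u\ne v$. If $e$ is $v$-reduced and has $u$-degree at most one, then
$\Phi^l_u(e)$ is $v$-reduced.
\end{enumerate}
\end{Lem}
\begin{proof}
Part (1) follows from the identity $(1\otimes D)(\xi z)=z$ for $z\in B\otimes\Ec$.
Part (2) follows from the identity $D(ef)=\partial_{a-1}(\partial_1(e)f)$ for
$e\in\Ec_1$.

For (3), let $\tilde R:=R'\otimes k[x]/(x^a)$. The surjection $\tilde R\to R$ induces an
inclusion $\Ec\subset\Ec(\tilde R)$, which is the identity in $v$-degree zero and commutes
with $\partial_1$. The image of $g$ lies in $\pi(R')\times\pi(k[x]/(x^a))$. This Lie
algebra vanishes in the multidegree of $g$. Hence $\partial_1g=0$.

For (4), we check that $\partial_1$ commutes with $\Phi_u^l$ on words of $v$-degree one and
$u$-degree one. If $x_u$ and $x_v$ occur in different letters, this holds because
$\Phi^l_u$ preserves parity. If they occur in the same letter, then $\Phi_u^l$ replaces
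that letter by words in which every letter involves $x_u$. In this case both compositions
are zero.
\end{proof}

\subsection{The Algebra $G$}
\begin{Def}
Fix $b\ge0$. For $g\in\Gc$ and $\beta\in\{0,\ldots,b\}^{\supp g}$ let $g(\beta)$ be an
indeterminate of degree $|g|+2\sum_v\beta_v$. We say that it has \emph{type} $g$. For
$\alpha\in\{0,\ldots,b\}^\Omega$ write $g(\alpha):=g(\alpha|_{\supp g})$. Let $G$ be the
graded associative algebra with generators $g(\beta)$ and relations
\[\rho(\alpha):=\sum_{j=1}^r\big(p_j(\alpha)q_j(\alpha)
-\varepsilon_jq_j(\alpha)p_j(\alpha)\big),\qquad\alpha\in\{0,\ldots,b\}^\Omega.\]
\end{Def}

\begin{Prop}\label{free}
The series $\Hilb_G$ is rational. There is a homomorphism of graded algebras $G\to E$
which makes $E$ a free left $G$-module.
\end{Prop}
\begin{proof}
Order the generators so that those of type $p_1$ are largest. The leading words
$p_1(\alpha)q_1(\alpha)$ of the relations are distinct and do not overlap. By the diamond
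lemma the words avoiding them form a basis of $G$. So $\Hilb_G$ is rational.

We map $g(\beta)$ to $\Phi_1^{\beta_1}\cdots\Phi_n^{\beta_n}(g)$, omitting the factors
with $v\notin\supp g$. Each $\Phi_v$ is applied to an element of $v$-degree one, so this is
defined. Since the $\Phi_v^l$ are bimodule maps, $\rho(\alpha)$ goes to the result of
applying the maps $\Phi_v^{\alpha_v}$ to $\rho=0$. We obtain a homomorphism $G\to E$, and
we keep the names of the generators for their images.

As $G$ is connected and graded, freeness is equivalent to $\Tor_1^G(k,E)=0$. Call a family
$(e_\gamma)$ in $E$, indexed by the generators, a \emph{syzygy} if
$\sum\gamma e_\gamma=0$. Let $\sigma(\alpha)$ be the syzygy with entry $q_j(\alpha)$ at
$p_j(\alpha)$ and entry $-\varepsilon_jp_j(\alpha)$ at $q_j(\alpha)$. We must show that
the $\sigma(\alpha)$ generate all syzygies as a right $E$-module.

We prove this for the smaller systems in which $\alpha$ and $\beta$ vanish outside a final
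segment of $\Omega$, by induction on the segment. For the empty segment it holds by
Proposition \ref{onerel}.

Now add a vertex $v$ to the segment. Denote the old generators of $v$-degree $0$ by
$\gamma'$ and those of $v$-degree $1$ by $\gamma''$. The latter are $v$-reduced by
Lemma \ref{operators}(3) and (4). The new generators are the $\gamma'$ and the
$\Phi^l_v(\gamma'')$ with $0\le l\le b$. Consider a syzygy
\[\sum_{\gamma'}\gamma'e_{\gamma'}
+\sum_{l=0}^h\sum_{\gamma''}\Phi_v^l(\gamma'')e_{\gamma'',l}=0.\]
If $h=0$, it is a syzygy of the old system. If $h\ge1$, we apply $D^h$. By
Lemma \ref{operators}(1) and (2) we get
\[\sum_{\gamma'}\gamma'D^h(e_{\gamma'})+\sum_{\gamma''}\gamma''e_{\gamma'',h}=0.\]
By induction this syzygy equals $\sum_\alpha\sigma(\alpha)c_\alpha$, with $c_\alpha\in E$
and $\alpha$ in the old system. Let $\alpha^h$ arise from $\alpha$ by changing the $v$-th
coordinate to $h$. The entry of $\sigma(\alpha^h)$ at $\Phi_v^h(\gamma'')$ equals the entry
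of $\sigma(\alpha)$ at $\gamma''$, and its entries at $\Phi_v^l(\gamma'')$ vanish for
$l\neq h$. Subtracting $\sum\sigma(\alpha^h)c_\alpha$ from the given syzygy therefore
lowers $h$. This completes the induction.
\end{proof}

\section{Modules with Prescribed Hilbert Series}\label{module}

Let $\Gamma$ be generated by elements $z_1,\ldots,z_m$ of degree one, with relations of
degree at most $N$, where $m,N\ge1$. The aim of this section is the following result.

\begin{Thm}\label{fp}
For suitable $b$ and $\delta$ there is a finitely presented graded right $G$-module $X$
whose Hilbert series is $\Hilb_\Gamma(t^\delta)$ times a nonzero Laurent polynomial.
\end{Thm}

Generators of type $p_j$ will act through left multiplication on $\Gamma$, and generators
of type $q_j$ through right multiplication. To obtain a finitely presented module we twist
both actions by matrices.

\subsection{Shift Operators}
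The generators of $G$ have different degrees. To accommodate this, fix $\delta\ge1$ and put
\[Y:=\bigoplus_{0\le s,s'<\delta}\Gamma\langle s,s'\rangle,\qquad
\deg\big(u\langle s,s'\rangle\big):=\delta\deg u+s+s'.\]
For $1\le e\le\delta$ and $1\le i\le m$ define an operator of degree $e$ by
\[\lambda_{e,i}\big(u\langle s,s'\rangle\big):=\begin{cases}
u\langle s+e,s'\rangle&\text{if }s+e<\delta,\\
z_iu\langle s+e-\delta,s'\rangle&\text{otherwise.}\end{cases}\]
Define $\mu_{e,i}$ in the same way, using $s'$ and right multiplication by $z_i$. We call
$i$ the \emph{letter} of the operator. Every $\lambda$ commutes with every $\mu$. For all
$e,e'$ and $u\in\Gamma$,
\begin{equation}\label{cover}
\begin{gathered}
z_iu\langle s,s'\rangle\in\lambda_{e,i}Y,\qquad
uz_{i'}\langle s,s'\rangle\in\mu_{e',i'}Y,\\
z_iuz_{i'}\langle s,s'\rangle\in\lambda_{e,i}\mu_{e',i'}Y.
\end{gathered}
\end{equation}
Given a vector space $W$, let $F_h\subset\Hom_k(Y,W)$ consist of the maps that vanish on
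all $\Gamma_{\le h}\langle s,s'\rangle$.

\begin{Lem}\label{glue}
Let $(\lambda_\iota)$ and $(\mu_\kappa)$ be families of such operators, and assume that
every letter occurs in each family. Let $f_\iota,f'_\kappa\in F_N$ satisfy
$f_\iota\mu_\kappa=f'_\kappa\lambda_\iota$ for all $\iota,\kappa$. Then there is
$f\in F_N$ with $f_\iota=f\lambda_\iota$ and $f_\kappa'=f\mu_\kappa$ for all
$\iota,\kappa$.
\end{Lem}
\begin{proof}
We define $f$ on each component $\Gamma_h\langle s,s'\rangle$ separately. Each operator
maps at most one component into it, either by the identity of $\Gamma_h$ or by a
multiplication $\Gamma_{h-1}\to\Gamma_h$. The required equations concern these source
components. For $h\le N$ we take $f=0$. Let $h>N$.

Suppose that some $\lambda_\iota$ acts by the identity, and define $f$ by
$f\lambda_\iota=f_\iota$. Then $(f'_\kappa-f\mu_\kappa)\lambda_\iota=0$. Since
$\lambda_\iota$ also maps onto the source component of $\mu_\kappa$, we get
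$f'_\kappa=f\mu_\kappa$. For any $\iota'$ we then have
$(f_{\iota'}-f\lambda_{\iota'})\mu_\kappa=0$ for all $\kappa$, so
$f_{\iota'}=f\lambda_{\iota'}$ by \eqref{cover}. The case where some $\mu_\kappa$ acts by
the identity is symmetric.

In the remaining case the hypothesis says that $f_\iota(uz_{i'})=f'_\kappa(z_iu)$ for
$u\in\Gamma_{h-2}$, where $i$ and $i'$ are the letters of $\lambda_\iota$ and
$\mu_\kappa$. Assign this common value to the word $z_iuz_{i'}$. We obtain a linear map
$f$ on the degree $h$ part of the free algebra with $f(z_iw)=f_\iota(w)$ and
$f(wz_{i'})=f'_\kappa(w)$. Since $h>N$, the relations of $\Gamma$ of degree $h$ are spanned
by the $z_iw$ and $wz_i$, where $w$ is a relation of degree $h-1$. So $f$ factors through
$\Gamma_h$.
\end{proof}

\subsection{Twisting Matrices}
Fix a root of unity $\zeta\ne1$ in $k$. Choose a finite-dimensional space $W_0\neq0$ with
invertible operators $U_{gg'}$, for $g\ne g'$ in $\Gc$, such that $U_{gg'}$ commutes with
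all of them except possibly $U_{g'g}$, and
\[U_{p_jq_j}U_{q_jp_j}=\varepsilon_jU_{q_jp_j}U_{p_jq_j},\qquad
U_{gg'}U_{g'g}=\zeta^{\pm1}U_{g'g}U_{gg'}\quad(g'\ne\bar g).\]
One can take a tensor product with one factor for each unordered pair, carrying a diagonal
matrix and a cyclic permutation matrix. For $c\in Q_g:=\{0,1\}^{\Gc\setminus\{g,\bar g\}}$
put
\[U_g(c):=U_{g\bar g}\prod_{g'\ne g,\bar g}U_{gg'}^{\,c_{g'}}.\]

\begin{Lem}\label{indep}
Let $g_1,\ldots,g_h\in\Gc$ be distinct, with no two of them partners. Let $c_\nu$ vary in
$Q_{g_\nu}$ so that its coordinates $g_{\nu'}$, $\nu'\ne\nu$, are free and its other
coordinates are fixed. Let $f_1,\ldots,f_h$ be functions of $(c_1,\ldots,c_h)$ with values
in $W_0$, where $f_\nu$ does not depend on $c_\nu$. If $\sum_\nu U_{g_\nu}(c_\nu)f_\nu=0$
identically, then all $f_\nu$ vanish.
\end{Lem}
\begin{proof}
We use induction on $h$. The case $h=1$ is clear. Write $U_\nu:=U_{g_\nu}(c_\nu)$. For
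$\nu\ge2$ let $s_\nu$ be the $g_\nu$-coordinate of $c_1$ and $t_\nu$ the $g_1$-coordinate
of $c_\nu$. Then $U_1U_\nu=\zeta^{\pm s_\nu t_\nu}U_\nu U_1$.

Taking all $s_\nu=0$ and solving for $f_1$, we get $f_1=\sum_{\nu\ge2}U_\nu f'_\nu$, where
$f'_\nu$ depends neither on $c_1$ nor on $c_\nu$. Substituting this gives
\[\sum_{\nu\ge2}U_\nu\big(\zeta^{\pm s_\nu t_\nu}U_1f_\nu'+f_\nu\big)=0.\]
Fix $c_1$ and all $t_\nu$. By induction every bracket vanishes. Now take $s_\nu=1$ and
compare $t_\nu=0$ with $t_\nu=1$. Neither $f_\nu$ nor $f'_\nu$ depends on $t_\nu$, so
$f'_\nu=0$. Hence $f_\nu=0$ for $\nu\ge2$, and $f_1=0$.
\end{proof}

\subsection{Construction of the Module}
We choose two kinds of points:
\begin{itemize}
\item a point $\beta(g,i,c)\in\N^{\supp g}$ for all $g\in\Gc$, $1\le i\le m$ and
$c\in Q_g$;
\item a \emph{link point} $\ell(j,i,i')\in\N^\Omega$ for all $2\le j\le r$ and
$1\le i,i'\le m$.
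\end{itemize}
We require that all $\beta(g,i,c)$ have the same coordinate sum, and that
\begin{equation}\label{fresh}
\text{for each $v$, the $v$-th coordinates of the chosen points are distinct.}
\end{equation}
Since $\#\supp g\ge2$, the points can be chosen one after another if the common sum is
large. Let $b$ be the largest coordinate that occurs, and let $\delta$ be the largest
degree of a generator of $G$.

For each link point $\ell$ take a copy $W_\ell$ of $k^2\otimes k^2$, and put
$W:=W_0\otimes\bigotimes_\ell W_\ell$. We attach to certain generators $\gamma$ an
operator $U(\gamma)$ on $W$ and a shift operator $\sh(\gamma)$ on $Y$.

The generators $\gamma=g(\beta(g,i,c))$ are called \emph{marked}. For these we put
$U(\gamma):=U_g(c)$. We put $\sh(\gamma):=\lambda_{|\gamma|,i}$ if $g$ is some $p_j$, and
$\sh(\gamma):=\mu_{|\gamma|,i}$ otherwise. Note that $\sh(\gamma)$ does not depend on $c$.

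A link point $\ell=\ell(j,i,i')$ gives four \emph{link generators}. Let $\tau_+,\tau_-$ be
the two off-diagonal matrix units on $k^2$. Their commutator $\tau:=[\tau_+,\tau_-]$ is
invertible. Put $Z_j:=U_{p_jq_j}U_{q_jp_j}$, $e:=|p_1(\ell)|$ and $e':=|q_1(\ell)|$. The
operators are as follows, where the expression in parentheses acts on $W_\ell$:
\[\begin{array}{c|l|l}
\gamma&U(\gamma)&\sh(\gamma)\\\hline
p_1(\ell)&U_{p_1q_1}Z_j\otimes(\tau\otimes\tau_+)&\lambda_{e,i}\\
q_1(\ell)&U_{q_1p_1}\otimes(1\otimes\tau_-)&\mu_{e',i'}\\
p_j(\ell)&U_{p_jq_j}Z_1\otimes(\tau_+\otimes1)&\lambda_{e,i}\\
q_j(\ell)&-U_{q_jp_j}\otimes(\tau_-\otimes\tau)&\mu_{e',i'}
\end{array}\]

Let $X:=W^*\otimes Y$. Marked generators and link generators act by
\[(\varphi\otimes y)\gamma:=\varphi U(\gamma)\otimes\sh(\gamma)y,\]
and all other generators act by zero. On the full dual $\Hom_k(Y,W)$ of $X$ the action is
$\gamma\cdot f=U(\gamma)\,f\sh(\gamma)$.

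Since $\rho(\ell)$ is homogeneous, $|p_j(\ell)|-e=e'-|q_j(\ell)|$. We grade the first
factor of $W_\ell^*$ so that the transpose of $\tau_+$ has this degree, and we put all
other factors of $W^*$ in degree zero. Then every generator acts with its own degree.

Write $K_j(\alpha)$ for the operator
$p_j(\alpha)q_j(\alpha)-\varepsilon_jq_j(\alpha)p_j(\alpha)$ on $\Hom_k(Y,W)$. By the
commutation rules it is zero unless $p_j(\alpha)$ and $q_j(\alpha)$ are link generators of
the same link point. That point is then $\alpha$. At $\ell=\ell(j,i,i')$ the only such
operators that can be nonzero are
\begin{equation}\label{link}
K_1(\ell)f=-K_j(\ell)f=\big(Z_1Z_j\otimes(\tau\otimes\tau)\big)\,f\,
\lambda_{e,i}\mu_{e',i'}.
\end{equation}
So all relations $\rho(\alpha)$ hold, and $X$ is a graded right $G$-module with
\[\Hilb_X(t)=\Hilb_{W^*}(t)\,(1+t+\cdots+t^{\delta-1})^2\,\Hilb_\Gamma(t^\delta).\]

\subsection{Proof of Theorem \ref{fp}}
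We have to show that $\Tor^G_0(X,k)$ and $\Tor_1^G(X,k)$ are finite-dimensional.

The dual of $\Tor_0^G(X,k)$ consists of the maps $f$ killed by all generators. Using the
marked generators of type $p_1$ and \eqref{cover}, we see that such an $f$ vanishes on all
$\Gamma_{\ge1}\langle s,s'\rangle$. So $\Tor_0^G(X,k)$ is finite-dimensional.

A \emph{cochain} is a function $\eta$ from the generators of $G$ to $\Hom_k(Y,W)$. The dual
of $\Tor_1^G(X,k)$ is the space of cochains that satisfy
\begin{equation}\label{cocycle}
\sum_{j=1}^r\Big(p_j(\alpha)\cdot\eta\big(q_j(\alpha)\big)
-\varepsilon_j\,q_j(\alpha)\cdot\eta\big(p_j(\alpha)\big)\Big)=0
\end{equation}
for all $\alpha$, modulo the coboundaries $\gamma\mapsto\gamma\cdot f$. A homogeneous
cochain supported in sufficiently high degree has values in $F_N$. It is therefore enough
to show that every solution of \eqref{cocycle} with values in $F_N$ is a coboundary.

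The \emph{weight} of a generator $g(\beta)$ is the number of $v\in\supp g$ for which
$\beta_v$ is the $v$-th coordinate of a link point.

\medskip\noindent\emph{Claim: Let $\eta$ be a cochain with values in $F_0$ that satisfies
\eqref{cocycle} whenever $\alpha$ is not a link point. Let $\gamma$ be a generator that is
not marked. If $\eta$ vanishes on all generators of smaller weight, then
$\eta(\gamma)=0$.}

\medskip\noindent\emph{Proof of the Claim.}
Write $\gamma=\bar g_1(\beta)$. Let $\beta(g_\nu,i_\nu,c_\nu^0)$, for $2\le\nu\le h$, be
all chosen points of the first kind that are restrictions of $\beta$. By \eqref{fresh} the
supports of $g_1,\ldots,g_h$ are pairwise disjoint. No $g_\nu$ equals $\bar g_1$, because
$\gamma$ is not marked. The supports of two partners cover $\Omega$, so no two of
$g_1,\ldots,g_h$ are partners.

Fix any letter $i_1$. For $c_\nu\in Q_{g_\nu}$, $1\le\nu\le h$, let $\alpha$ equal
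$\beta(g_\nu,i_\nu,c_\nu)$ on $\supp g_\nu$ and equal $\beta$ elsewhere. This is not a link
point. By \eqref{fresh}, the marked generators among the $g(\alpha)$ are exactly the
$g_\nu(\alpha)$. If $g(\alpha)$ is a link generator, then $\bar g(\alpha)$ has smaller
weight than $\gamma$, so the corresponding term of \eqref{cocycle} vanishes. Thus
\eqref{cocycle} reads
\[\sum_{\nu=1}^hU_{g_\nu}(c_\nu)f_\nu=0,\qquad
f_\nu:=\pm\,\eta\big(\bar g_\nu(\alpha)\big)\sh\big(g_\nu(\alpha)\big).\]
Here $f_\nu$ does not depend on $c_\nu$. We evaluate on elements of $Y$, regard $W$ as a
sum of copies of $W_0$, and apply Lemma \ref{indep}. It gives $f_1=0$. Taking
$c_\nu=c^0_\nu$ for $\nu\ge2$, we see that $\eta(\gamma)$ vanishes on the image of
$\sh(g_1(\alpha))$. This holds for every letter $i_1$. Since $\eta(\gamma)\in F_0$,
\eqref{cover} gives $\eta(\gamma)=0$. This proves the Claim.

\medskip
Now let $\eta$ have values in $F_N$ and satisfy \eqref{cocycle} for all $\alpha$. For marked
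$\gamma$ put $f_\gamma:=U(\gamma)^{-1}\eta(\gamma)$. Let $\gamma=p_j(\beta)$ and
$\gamma'=q_j(\beta')$ be marked, and let $\alpha=(\beta,\beta')$. By \eqref{fresh} all other
generators $g(\alpha)$ act by zero. So \eqref{cocycle} becomes
$f_{\gamma'}\sh(\gamma)=f_\gamma\sh(\gamma')$. By Lemma \ref{glue} there is $f_j\in F_N$
with $\eta(\gamma)=\gamma\cdot f_j$ for all marked generators $\gamma$ of type $p_j$ or
$q_j$.

Define $\eta^0(\gamma):=\gamma\cdot f_j$ for all generators of type $p_j$ or $q_j$. This
cochain has values in $F_{N-1}\subset F_0$. For $\eta^0$ the left side of \eqref{cocycle}
is $\sum_jK_j(\alpha)f_j$, which is zero unless $\alpha$ is a link point. The difference
$\eta-\eta^0$ vanishes on the marked generators. By the Claim and induction on the weight,
$\eta=\eta^0$.

Finally we use \eqref{cocycle} at $\ell(j,i,i')$. By \eqref{link} it says that
$(f_1-f_j)\lambda_{e,i}\mu_{e',i'}=0$. This holds for all $i,i'$, and $f_1-f_j\in F_1$.
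By \eqref{cover} we get $f_j=f_1$ for all $j$. Hence $\eta$ is a coboundary.\qed

\subsection{Proof of Theorem \ref{main}(2) and Corollary \ref{equiv}}\label{conclusion}
Let $k$ be algebraically closed, and take $X$ from Theorem \ref{fp}. Then
$Q:=X\otimes_GE$ is a finitely presented $E$-module. By Proposition \ref{free},
\[\Hilb_Q=\Hilb_X\cdot P^R_k/\Hilb_G,\]
and $P_k^R/\Hilb_G$ is a nonzero rational function. Lemma \ref{realize} gives the required
module $M$.

Now let $k$ be arbitrary. Passing to $\bar k$ changes neither the Golod property of $A$
nor $\Hilb_\Gamma$. The module obtained over $R\otimes\bar k$ is defined over
$R\otimes K$ for some finite extension $K/k$. Its minimal resolution over $R\otimes K$ is
also a minimal free resolution over $R$, with all ranks multiplied by $[K:k]$. This proves
Theorem \ref{main}(2).

For Corollary \ref{equiv} it remains to give, over every field, an algebra $\Gamma$ with
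transcendental Hilbert series. We use a variant of an example of Shearer \cite{Sh}. Let
$\Gamma$ have generators $a,b,c,c'$ and, with $w:=cc'$, the relations
\[aw=wa,\qquad bw=aba,\qquad b^2a=0.\]
By the diamond lemma, a basis consists of the words that avoid $aw$, $bw$ and all
$ba^iba^{i+1}$ with $i\ge0$. Counting them gives
\[1/\Hilb_\Gamma(t)=(1-t)(1-t^2)\prod_{i\ge1}(1-t^i)-2t+t^2,\]
which is transcendental.\qed

\section{Applications}\label{appl}

Polarization preserves and reflects the Golod property. So Corollary \ref{equiv}
characterizes Golodness for all monomial rings.

\begin{Cor}
Let $T$ be a monomial ring, and let $\tilde T$ be its polarization modulo the squares of
the variables. Then $T$ is Golod if and only if all finitely generated $\tilde T$-modules
have rational Poincar\'e-Betti series.\qed
\end{Cor}

The Golod property of $k[\Delta]$ can depend on the characteristic of $k$ \cite{K2}. Hence
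so can the existence of a module with transcendental series over a ring defined by given
monomials.

A Koszul algebra is \emph{absolutely Koszul} if all its finitely generated modules have
finite linearity defect; see \cite{HI,CINR}. The sufficiency of the condition below is
close to results of Conca, Iyengar, Nguyen and R\"omer \cite{CINR}. The new point is its
necessity.

\begin{Cor}
Let $R$ be an artinian algebra defined by quadratic monomials. Consider the graph on
$\{1,\ldots,n\}$ whose edges are the pairs $\{u,v\}$ with $x_ux_v\ne0$ in $R$. The
following are equivalent:
\begin{enumerate}
\item the graph is chordal;
\item a complete intersection maps onto $R$ by a Golod homomorphism;
\item the local ring $R$ is absolutely Koszul;
\item all finitely generated $R$-modules have rational Poincar\'e-Betti series.
\end{enumerate}
\end{Cor}
\begin{proof}
We have $R=k[\Delta]/(x_1^2,\ldots,x_n^2)$, where $\Delta$ is the clique complex of the
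graph. Both $R$ and $k[\Delta]$ are Koszul. So $k[\Delta]$ is Golod if and only if its ideal
has a linear resolution \cite{HRW}. By Fr\"oberg's theorem \cite{Fr}, this means that the
graph is chordal. Thus Theorem \ref{main} gives (1)$\Rightarrow$(2), and
Corollary \ref{equiv} gives (4)$\Rightarrow$(1). The implications
(2)$\Rightarrow$(3)$\Rightarrow$(4) are \cite[Thm.~5.9 and Prop.~1.8]{HI}.
\end{proof}

\begin{Cor}
Let $T$ be a monomial ring. Suppose that setting some variables equal to zero gives a ring
$R=k[\Delta]/(x_1^{a_1},\ldots,x_n^{a_n})$ with $k[\Delta]$ not Golod. Then the conclusion
of Theorem \ref{main}(2) holds for $T$.
\end{Cor}
\begin{proof}
The map $T\to R$ is an algebra retraction. By \cite{Le2}, $P^T_M=P^T_R\,P^R_M$ for all
finitely generated $R$-modules $M$. The factor $P^T_R=P^T_k/P^R_k$ is rational.
\end{proof}

\begin{Ex}
Let $\Delta$ be the $5$-gon. The ring
\[R=k[x_1,\ldots,x_5]/(x_v^2,\;x_vx_{v+2}\mid v\in\Z/5)\]
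is Koszul of length $11$, with $P^R_k=1/(1-5t+5t^2)$. It has modules with transcendental
Poincar\'e-Betti series, while none of the rings $R/(x_v)$ has such a module.

The ring $k[\Delta]$ itself is Gorenstein of codimension three. It is not Golod, yet its
graded modules have rational series with a common denominator \cite{AKM}. So the powers of
the variables cannot be omitted in Theorem \ref{main}(2).
\end{Ex}

We do not know whether the equivalence of (2), (3) and (4) in Corollary \ref{equiv} holds
for every monomial ring.

\end{document}
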